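\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Weak Randomness and the Step-like Law of Pile Heights
on Lattices of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper treats sand-piles whose unstable cells lose a fixed amount of $n$
grains and share them among the neighbours by an arbitrary unbiased random
rule. For one such rule, Shapoval and Shnirman observed numerically that the
height density approaches four flat steps as $n$ grows. We prove this
\textit{uniformly in the lattice size}, for all local patterns of heights and
for every rule with small relative noise $\varepsilon$. On average over the
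lattice, the stationary law of a pattern lies within total variation distance
$\varepsilon^{3/8-o(1)}$ of the deterministic one. The condition
$\varepsilon\to0$ is also necessary. In particular, the Abelian Manna model
with threshold $n$ has mean height $(21/32+o(1))n$, even when the
thermodynamic limit is taken first. The convergence extends to all higher
dimensions. On a fixed lattice, the rescaled time correlations of the mean
height also have a limit that does not depend on the rule.
\end{abstract}

\maketitle

\section{Introduction}
The sand-pile of Bak, Tang, and Wiesenfeld (BTW) dates from 1987
\cite{BTW87}. Its relaxation is deterministic, and its stationary state is
known. That state is uniform on the recurrent configurations \cite{D90},
which correspond to spanning trees \cite{MD92}, and it has a thermodynamic
limit \cite{AJ04,JW14}. On the square lattice the four height probabilities
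have been found exactly \cite{MD91,P94,JPR06,PPR11,KW15}.

Manna made the relaxation random \cite{M91}, and Dhar studied an Abelian
version of this model \cite{D99}. Simulations place the random and the
deterministic piles in different universality classes \cite{BB96}. Much less
is proved about the random piles. Their stationary state has been computed
for small systems \cite{SD09} and for a special rule on the line \cite{BK26}.
For threshold two, there is an exact sampling procedure, and the density on
the complete graph is known \cite{CF26}.

Two families with a large parameter connect these types of relaxation. In
L\"ubeck's family \cite{Lu00} an unstable cell drops to a fixed level, and the
height density has peaks. In the family of Shapoval and Shnirman \cite{SS07}
it loses a fixed amount $n$, divided among the neighbours as evenly as
possible. Their simulations on a $256\times256$ lattice show four steps at
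the BTW probabilities, whether or not $n$ is divisible by $4$. They also
report that the spectrum of the mean height separates these two cases.

For $n=4k$ the steps follow from Dhar's theory, as they do in Gabrielov's
continuous model \cite{G93,JRS15}. The stability of that model under a small
\textit{deterministic} dissipation is established in \cite{JRS15,J11}, where
the stationary law remains explicit. With random relaxation it is no longer
uniform. Moreover, the number of random choices in an avalanche grows with
the lattice, so the noise cannot be treated as a small perturbation of
individual avalanches. We know of no earlier proof of the step-like law for a
random rule.

In this paper we prove the step-like law with a power-law error that does not
depend on the lattice size. The result covers joint distributions of heights
and arbitrary unbiased rules, and we determine exactly which sequences of
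rules have the BTW limit. The proof dominates the random pile by a
deterministic pile with rare holes. It then shows that local statistics of
the deterministic pile are concentrated wherever the holes are placed.

\section{Model}
Let $\Lambda\subset\Z^2$ be an $L\times L$ square and $N=L^2$. Let $n\ge4$
and $k=\lfloor n/4\rfloor$. A stable configuration has heights
$h_x\in\{0,\dots,n-1\}$. At each step a grain is added to a uniformly chosen
cell. A cell with at least $n$ grains topples: it loses $n$ grains and sends
$s_e$ of them in each of the four directions $e$. Grains leaving $\Lambda$
are lost. The step ends when all cells are stable.

A \textit{rule} is the law of the vector $s=(s_e)$ of non-negative integers.
Every toppling uses an independent copy of $s$. We assume only that
$\sum_es_e=n$ and $\E s_e=n/4$. The \textit{relative noise} of the rule is
$$
 \varepsilon=\frac1n\Big(1+\max_e\|s_e-n/4\|_4\Big)\in[1/n,1],
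$$
where $\|\cdot\|_p$ is the $L^p$ norm. There are two main examples.
\begin{itemize}
\item The rule of \cite{SS07} sends $k$ grains in each direction and the
other $n-4k$ grains in distinct random directions. Here
$\varepsilon\le2/n$.
\item Manna's rule chooses the directions of the $n$ grains independently and
uniformly. Here $\varepsilon=O(n^{-1/2})$.
\end{itemize}

It is convenient to draw in advance a stack $s^x(1),s^x(2),\dots$ of
instructions at each cell $x$. Avalanches end almost surely, since otherwise
infinitely many grains would be passed from neighbour to neighbour and across
the boundary. Given the stacks, the result does not depend on the order of
topplings and additions \cite{D99}. Hence the Markov operators $A_x$, which
add a grain at $x$ and relax the pile, commute.

The configuration $h\equiv n-1$ is accessible from every state, so the
stationary law $\mu$ is unique. Since $\mu A_x$ is stationary too,
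\begin{equation}\label{e:inv}
 \mu A_x=\mu\qquad(x\in\Lambda).
\end{equation}
In particular, the weight $\mu(h)$ is non-decreasing in each height, so no
rule produces interior peaks of the density.

We next recall the BTW state. On a finite graph with a root, a configuration
$0\le\eta_x<\deg x$ is \textit{recurrent} if every non-empty set $A$ of
non-root vertices contains a vertex $x$ having at most $\eta_x$ neighbours in
$A$. The number of recurrent configurations equals the number of spanning
trees \cite{D90,MD92}. For a finite $V\subset\Z^2$ we merge the complement
of $V$ into the root. This number is then $\det\Delta_V$, where $\Delta_V$
has $4$ on the diagonal and $-1$ for each pair of neighbours. We put
$\det\Delta_\emptyset=1$.

Let $\nu_V$ be the law of
$$
 h_x=k\eta_x+u_x,\qquad x\in V,
$$
where $\eta$ is a uniform recurrent configuration and the $u_x$ are
independent and uniform on $\{0,\dots,k-1\}$. Let $\nu$ be its limit as
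$V\uparrow\Z^2$. In this limit $\eta_x$ takes the values $0,1,2,3$ with
probabilities \cite{P94,JPR06,PPR11,KW15}
\begin{align*}
 P_0&=\frac2{\pi^2}-\frac4{\pi^3},&
 P_1&=\frac14-\frac1{2\pi}-\frac3{\pi^2}+\frac{12}{\pi^3},\\
 P_2&=\frac38+\frac1\pi-\frac{12}{\pi^3},&
 P_3&=\frac38-\frac1{2\pi}+\frac1{\pi^2}+\frac4{\pi^3},
\end{align*}
and has mean $17/8$. We write $\mu[\cdot]$ and $\nu[\cdot]$ for expectations.

\section{Pile Height Densities}
Fix a finite window $B\subset\Z^2$ containing $0$. For two laws of heights,
put
$$
 d_B(\mu,\mu')=\frac1N\sum_{x:\,x+B\subset\Lambda}
 \big\|\mu|_{x+B}-\mu'|_{x+B}\big\|_{\rm TV}.
$$
A \textit{local statistic} is a sum $\Phi=\sum_{x:\,x+B\subset\Lambda}\phi_x$,
where each $\phi_x$ is a function of the heights in $x+B$ with values in
$[0,1]$. The number of occurrences of a given pattern is an example.

\begin{theorem}\label{t:main}
Let $0<\alpha<3/8$. There is a constant $C=C(B,\alpha)$ such that, for every
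$n\ge4$, every rule, and every $L$,
\begin{align}
 d_B(\mu,\nu_\Lambda)&\le C\varepsilon^\alpha,\label{e:a}\\
 d_B(\mu,\nu)&\le C(\varepsilon^\alpha+L^{-2\alpha}).\label{e:b}
\end{align}
Moreover, every local statistic satisfies
\begin{equation}\label{e:c}
 \mu\Big(\big|\Phi-\nu[\Phi]\big|>CN(\varepsilon^\alpha+L^{-2\alpha})\Big)
 \le e^{-\varepsilon N}.
\end{equation}
\end{theorem}

Let $\rho_n(j/n)$ be the expected fraction of cells of height $j$, and let
$\bar h=N^{-1}\sum_xh_x$. Take $B=\{0\}$ in (\ref{e:b}). Replacing $k$ by
$n/4$ costs only $O(1/n)$, which gives the following.

\begin{corollary}
For every rule and every $0<\alpha<3/8$,
$$
 \sum_{j=0}^{n-1}\Big|\rho_n(j/n)-\frac4nP_{\lfloor4j/n\rfloor}\Big|
 +\Big|\frac{\mu[\bar h]}n-\frac{21}{32}\Big|
 \le C(\varepsilon^\alpha+L^{-2\alpha}).
$$
\end{corollary}

Thus the limits $n\to\infty$ and $L\to\infty$ may be taken in either order in
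both examples. Every limit point of the mean height as $L\to\infty$ equals
$21n/32+O(n^{5/8+o(1)})$ for the rule of \cite{SS07}, and
$21n/32+O(n^{13/16+o(1)})$ for Manna's rule. By (\ref{e:a}), the discrepancy
$\sigma_n$ of \cite{SS07}, which compares the four bins of $\rho_n$ with the
BTW probabilities, is at most $n^{-3/8+o(1)}$ for all $L$ simultaneously.

The assumption of small noise cannot be weakened.

\begin{theorem}\label{t:iff}
Let $n\to\infty$ and $L\to\infty$ along a sequence, with arbitrary rules.
Then $d_B(\mu,\nu)\to0$ for every $B$ if and only if $\varepsilon\to0$.
\end{theorem}

Below, $C$ depends only on $B$ and $\alpha$ and may change from line to line.

\subsection{Weights of configurations}
Let $\sigma=(s^x)_{x\in\Lambda}$ consist of one independent instruction per
cell, and let $p$ be its law. Say that $h$ \textit{passes} the test $\sigma$
if every non-empty $A\subset\Lambda$ contains a cell $x$ with
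$$
 h_x\ge\sum_{y\in A,\ y\sim x}s^y_{x-y}.
$$
This is Dhar's burning test \cite{D90} with random transfers; compare
\cite{CMS13}. Let $f(h)$ be the probability of passing, and let
$M=(n/4)\Delta_\Lambda$ be the mean toppling matrix. The first step is a
counting argument of Kac--Rice type.

\begin{lemma}\label{l:weight}
Every stable configuration satisfies $\mu(h)\le f(h)/\det M$.
\end{lemma}

\begin{proof}
Take $h^0$ with law $\mu$ and an independent load $w$, uniform on
$\{J,\dots,2J-1\}^\Lambda$. By (\ref{e:inv}), the relaxation of $h^0+w$ ends
in a configuration with law $\mu$. If each cell $x$ topples $v_x$ times, that
configuration is $h^0+w-F(v)$, where
\begin{equation}\label{e:F}
 F(v)_x=nv_x-\sum_{y\in\Lambda,\ y\sim x}\ \sum_{j=1}^{v_y}s^y_{x-y}(j).
\end{equation}
By the strong law of large numbers, $F(v)=Mv+o(|v|)$ as $|v|\to\infty$. Here
$M$ is invertible and $F(v)=w+O(n)$, so $Mv=w+o(J)$ as $J\to\infty$. Hence,
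for fixed $\theta\in(0,1)$, with probability tending to one $v$ belongs to
$$
 U_J=\Z^\Lambda\cap M^{-1}[(1-\theta)J,(2+\theta)J]^\Lambda .
$$
This set has $(1+o(1))(1+2\theta)^NJ^N/\det M$ elements. Their coordinates are
positive, because $M^{-1}$ has non-negative entries and a positive diagonal.

Suppose that the final configuration is $h$ and that $v\in U_J$. In a
non-empty set $A$, consider the cell whose last toppling comes first.
Afterwards it receives the last transfer of each of its neighbours in $A$.
Therefore $h$ passes the test $(s^x(v_x))_x$. For each fixed $v\in U_J$ this
has probability $f(h)$.

Given $h^0$ and the stacks, the pair $(h,v)$ determines the load
$w=h-h^0+F(v)$, and each load has probability $J^{-N}$. Consequently
$\mu(h)\le o(1)+J^{-N}|U_J|f(h)$. Let $J\to\infty$ and then $\theta\to0$.
\end{proof}

\subsection{Randomness as a set of holes}

\begin{lemma}\label{l:holes}
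Put $a=112\varepsilon$. A configuration $h$ with law $\mu$ can be coupled
with a random set $\mathcal S\subset\Lambda$ so that the following holds. For
every $S\subset\Lambda$ and every configuration $g$ on $V=\Lambda\setminus S$,
\begin{equation}\label{e:holes}
 \Prob(\mathcal S=S,\ h|_V=g)\le
 a^{|S|}\,\frac{\det\Delta_V}{\det\Delta_\Lambda}\,\nu_V(g).
\end{equation}
\end{lemma}

\begin{proof}
Given $h$, draw $\sigma$ from $p$ conditioned on $h$ passing the test. By
Lemma~\ref{l:weight}, this is well defined and
\begin{equation}\label{e:joint}
 \Prob(h,\sigma)\le\frac{p(\sigma)}{k^N\det\Delta_\Lambda}.
\end{equation}
Let $D_x=\sum_{y\in\Lambda,\,y\sim x}(k-s^y_{x-y})^+$. Put $x$ in
$\mathcal S$ if $h_x\ge4k$ or
$\lfloor(h_x+D_x)/k\rfloor\ne\lfloor h_x/k\rfloor$. Given $\sigma$, at most
$4D_x+3$ values of $h_x$ have this property.

On the event $\mathcal S=S$, set $\eta_x=\lfloor h_x/k\rfloor\le3$ for
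$x\in V$. By the test, every non-empty $A\subset V$ contains a cell $x$ with
$h_x+D_x\ge k\deg_Ax$, where $\deg_Ax$ counts its neighbours in $A$. Then
$\eta_x\ge\deg_Ax$, so $\eta$ is recurrent on $V$. Thus the left side of
(\ref{e:holes}) vanishes unless $\nu_V(g)=k^{-|V|}/\det\Delta_V$.

In the remaining case, sum (\ref{e:joint}) over $h|_S$ and $\sigma$. The left
side of (\ref{e:holes}) is at most
$$
 \frac{\E_p\prod_{x\in S}(4D_x+3)}{k^N\det\Delta_\Lambda}.
$$
Each independent instruction enters at most four factors. Finner's form of
H\"older's inequality \cite{F92} therefore bounds the numerator by
$\prod_{x\in S}\|4D_x+3\|_4\le(16n\varepsilon)^{|S|}$. Since $n\le7k$, this is
at most $(ak)^{|S|}$.
\end{proof}

For the deterministic rule with $n=4k$ the set $\mathcal S$ is empty. We
recover the known identity $\mu=\nu_\Lambda$, so the stationary value of
$\sigma_{4k}$ is exactly zero.

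In general, the coefficients in (\ref{e:holes}) sum to
$$
 Z(a)=\sum_{S\subset\Lambda}a^{|S|}
 \frac{\det\Delta_{\Lambda\setminus S}}{\det\Delta_\Lambda}
 =\frac{\det(\Delta_\Lambda+a)}{\det\Delta_\Lambda}.
$$
By the random walk expansion, a diagonal entry of $(\Delta_\Lambda+t)^{-1}$
is at most its value on $\Z^2$, which is at most $C\log(2+1/t)$. Hence, for
every $b>0$,
\begin{equation}\label{e:Z}
 \log Z(b)=\int_0^b{\rm tr}\,(\Delta_\Lambda+t)^{-1}dt\le CNb\log(2+1/b).
\end{equation}
Write $\delta=\varepsilon\log(e/\varepsilon)\le1$. Separating the term
$S=\emptyset$ in (\ref{e:holes}) gives
\begin{equation}\label{e:tv}
 \|\mu-\nu_\Lambda\|_{\rm TV}\le\min\{1,Z(a)-1\}\le CN\delta .
\end{equation}
This is useful only on small lattices. On large ones we need the following
estimate, which is proved in Section~\ref{s:trees}.

\begin{proposition}\label{p:conc}
Let $R\le L$ be a power of two and $\lambda=R^{2\alpha-2}$. Let
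$S\subset\Lambda$ be arbitrary and $V=\Lambda\setminus S$. For a local
statistic $\Phi$, put $\Phi_V=\sum_{x:\,x+B\subset V}\phi_x$. Then
$$
 \log\nu_V\big[e^{\lambda(\nu[\Phi]-\Phi_V)}\big]\le C\big(N/R^2+|S|\big).
$$
\end{proposition}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\alpha$ can be increased slightly, it suffices to obtain the errors
with $\delta^\alpha$ in place of $\varepsilon^\alpha$. Let $R$ be the largest
power of two not exceeding $\min(L,\delta^{-1/2})$, and let
$\lambda=R^{2\alpha-2}$. We have $\Phi\ge\Phi_{\Lambda\setminus\mathcal S}$.
By Lemma~\ref{l:holes} and Proposition~\ref{p:conc},
$$
 \mu\big[e^{\lambda(\nu[\Phi]-\Phi)}\big]\le e^{CN/R^2}Z(ae^C).
$$
By (\ref{e:Z}), $\log Z(ae^C)$ is at most a constant times
$N\delta\le N/R^2$. Applying the same bound to the functions $1-\phi_x$, we
get
\begin{equation}\label{e:exp}
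 \mu\big[e^{\lambda|\Phi-\nu[\Phi]|}\big]\le e^{CN/R^2}.
\end{equation}
Proposition~\ref{p:conc} with $S=\emptyset$ gives (\ref{e:exp}) for
$\nu_\Lambda$ as well.

Note that $1/(\lambda R^2)=R^{-2\alpha}\le C(\delta^\alpha+L^{-2\alpha})$ and
$N/R^2\ge\varepsilon N$. Markov's inequality now gives (\ref{e:c}), and
Jensen's inequality gives $|\mu[\Phi]-\nu[\Phi]|\le CNR^{-2\alpha}$. Choosing
each $\phi_x$ to attain the total variation distance on $x+B$, we obtain
(\ref{e:b}).

If $L\ge\delta^{-1/2}$, then (\ref{e:a}) follows by comparing both $\mu$ and
$\nu_\Lambda$ with $\nu$. If $L<\delta^{-1/2}$, then $N/R^2\le4$, and
(\ref{e:exp}) gives $\|\Phi-\nu[\Phi]\|_2\le CL^{2-2\alpha}$ under both laws.
By (\ref{e:tv}), the two laws can be coupled so that they disagree with
probability at most $CL^2\delta$. The Cauchy--Schwarz inequality yields
$$
 N^{-1}\big|\mu[\Phi]-\nu_\Lambda[\Phi]\big|
 \le CL^{1-2\alpha}\delta^{1/2}\le C\delta^\alpha .
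$$
This proves (\ref{e:a}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Sufficiency is (\ref{e:b}). Suppose that all $d_B(\mu,\nu)$ tend to zero but
$\varepsilon$ does not. The variables $s_e/n-1/4$ are bounded and centred.
Along a subsequence there are therefore a direction $e$ and a number
$\theta\in(0,1/4)$ with $\Prob(s_e\ge(1/4+\theta)n)\ge\theta$. Also
$\Prob(s_{-e}\ge n/8)\ge1/8$, since $s_{-e}\le n$ has mean $n/4$.

Cover all but at most $L$ cells by disjoint pairs $\{x,x+e\}$. Mark a pair if
$h_x<n/8$ and $h_{x+e}<(1/4+\theta)n$. Each marked pair, taken as the set
$A$, fails the test with probability at least $\theta/8$, independently of
the other pairs. The BTW pattern $\eta_x=0$, $\eta_{x+e}=1$ has positive
probability \cite{MD91}. Since $d_{\{0,e\}}(\mu,\nu)\to0$, the expected number
of marked pairs is of order $N$. Hence $\mu[-\log f]\ge cN$ for some $c>0$.
By Lemma~\ref{l:weight}, the entropy of $\mu$ satisfies
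\begin{equation}\label{e:Hlow}
 H(\mu)\ge N\log(n/4)+\log\det\Delta_\Lambda+cN.
\end{equation}

For an upper bound, put $\eta_x=\min(3,\lfloor h_x/k\rfloor)$. Given
$\eta_x$, the height has at most $k+3$ possible values. Tile all but $o(N)$
cells by translates of a fixed square $K$. Under $\nu$, the restriction
$\eta|_K$ is recurrent on $K$, so its entropy is at most
$\log\det\Delta_K$. Entropy is subadditive, and it is uniformly continuous on
a fixed alphabet. Since $d_K(\mu,\nu)\to0$,
$$
 H(\mu)\le N\log(k+3)+N|K|^{-1}\log\det\Delta_K+o(N).
$$
The quantity $|K|^{-1}\log\det\Delta_K$ has a limit as the square grows
\cite{D90}. For large $K$ the last bound contradicts (\ref{e:Hlow}).
\end{proof}

\section{Spanning-tree approach}\label{s:trees}
Let $T$ be the uniform spanning tree on $V$, with the complement of $V$ as
its root. Write $\E_V$ for its expectation. We use four published facts.
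\begin{enumerate}
\item[(T1)] If non-negative decreasing functions $g_i$ of the edge set $T$
depend on disjoint sets of edges, then $\E_V\prod g_i\le\prod\E_Vg_i$
\cite{FM92,LP16}.
\item[(T2)] If $V\subset V'$ and $g$ is a decreasing function of the edges
inside $V$, then $\E_Vg\ge\E_{V'}g$ \cite{FM92,BLPS01}.
\item[(T3)] As $V\uparrow\Z^2$, the law of $T$ has a weak limit, denoted by
the index $\infty$. In this limit every component is infinite and has one end
\cite{Pe91,BLPS01}. Paths to the root become paths to infinity.
\item[(T4)] Paths to the root can be generated successively as loop-erased
random walks, each stopped on the part already built \cite{W96}. If $V$ is a
square of side $\ell$, the length of the path from any cell has $L^2$ norm at
most $\ell^{5/4+o(1)}$, by \cite{K00} and Theorem~1.1 of \cite{BM10}.
\end{enumerate}

The \textit{depth} of a cell is its distance to the root in $T$. Rank the
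four edges at $y$ by the depth of their other ends, breaking ties by a fixed
order of directions. If the edge to the parent of $y$ has rank $i$, set
$\eta_y=4-i$. This is the burning bijection \cite{MD92}. Together with the
independent remainders $u_y$, it realizes $\nu_V$.

\subsection{Descendants of a window}
Let $W_x$ be the set of cells whose path to the root meets $x+B$. For a
finite $W\supset x+B$, let $W^*$ be the graph formed by the edges inside $W$
and the edges from $x+B$ to the complement of $W$. The outer ends of the
latter edges are merged into a root. The decomposition according to $W_x$ is
due to Priezzhev \cite{P94} and to J\'arai and Werning \cite{JW14}. We need a
version in which a single bijection serves all windows.

\begin{lemma}\label{l:past}
Let $x+B\subset W\subset V$.

(i) The event $\{W_x=W\}$ is the disjoint union, over the spanning trees $t$
of $W^*$, of the decreasing events
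$$
 A(W,t)=\{\text{every edge that touches $W$ and is not in $t$ is absent
 from $T$}\}.
$$

(ii) Condition on $W_x=W$ and on the parents and remainders of all cells
outside $W$. The conditional mean of $\phi_x$ is a number
$\psi_x(W)\in[0,1]$ that depends neither on these outside data nor on $V$.
\end{lemma}

\begin{proof}
(i) If $W_x=W$, the parent edges of the cells of $W$ form a spanning tree $t$
of $W^*$, and no outside cell has its parent in $W$. Thus $A(W,t)$ holds.
Conversely, on $A(W,t)$ a path from a cell of $W$ can leave $W$ only along
$t$. So all edges of $t$ are present and $W\subset W_x$. Each component of $t$
inside $W$ has exactly one edge leading out, so a path from an outside cell
to the root cannot pass through it. Hence $W_x=W$.

(ii) Under the conditioning, $t$ is uniform and the depths outside $W$ are
fixed. At $y\in W$, rank only the edges of $W^*$, still using the depths in
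$T$. Let $i_y$ be the rank of the parent edge, and put
$\eta^*_y=\deg_{W^*}y-i_y$. In any non-empty $A\subset W$, a cell $y$ of least
depth has at least $i_y$ edges of $W^*$ leading out of $A$. So $\eta^*$ is
recurrent on $W^*$.

The depth of $y$ is at most $m$ exactly when at least $i_y$ of its edges in
$W^*$ lead to depth at most $m-1$. By induction on $m$, the configuration
$\eta^*$ determines all depths, and then all parents. The map
$t\mapsto\eta^*$ is thus injective, and it is bijective by counting. Hence
$\eta^*$ is uniform, whatever the outside depths are. Finally,
$\eta^*=\eta$ on $x+B$, where $W^*$ retains all four edges.
\end{proof}

Part (i) also holds in infinite volume, where $W_x$ is finite by (T3).
Letting $V\uparrow\Z^2$, we get
\begin{equation}\label{e:mean}
 \nu[\phi_x]=\E_\infty\psi_x(W_x).
\end{equation}

Let $r_x$ be the least $r\in\{1,2,4,\dots\}$ with $W_x\subset x+[-r,r]^2$. For
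each such $r$, tile $\Z^2$ by blocks $Q$ of side $r$. Let $Q^+$ be the union
of the $5\times5$ blocks centred at $Q$, and call $Q$ \textit{good} if
$Q^+\subset V$. Put $\phi_x=0$ when $x+B\not\subset\Lambda$, and $r_x=\infty$
when $x+B\not\subset V$. For a good block of side $r$, define
$$
 X_Q=\sum_{x\in Q}\phi_x\,1_{\{r_x=r\}},\qquad
 \bar X_Q=\sum_{x\in Q}\psi_x(W_x)\,1_{\{r_x=r\}},\qquad
 Y_Q=\sum_{x\in Q}1_{\{r_x=r\}}.
$$
Then $X_Q$ and $\bar X_Q$ lie in $[0,Y_Q]$. By Lemma~\ref{l:past}(i), both
$\bar X_Q$ and $Y_Q$ are combinations of the indicators of the events
$A(W,t)$ with non-negative coefficients. They are therefore
\textit{decreasing functions of the edges inside $Q^+$}, and these functions
do not depend on $V$.

\begin{lemma}\label{l:second}
If $Q$ has side $r$ and $Q^+\subset V$, then $\E_VY_Q^2\le Cr^{4-4\alpha}$.
The same bound holds for $\E_\infty$.
\end{lemma}

\begin{proof}
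By (T2) we may take $V=Q^+$. We may also assume that $r$ is large, so that
$B\subset[-r/4,r/4]^2$. We use a net of starting points, as in \cite{S00}. Put
$\ell=\lceil r/\log^2r\rceil$. Let $U$ be the union of the complement of
$Q^+$ and the paths to the root from the $O(\log^4r)$ points of
$Q^+\cap\ell\Z^2$.

Every cell is within distance $\ell$ of $U$, and every point of $U$ is joined
to infinity inside $U$. Hence a random walk from any cell hits $U$ before
moving farther than $2\ell$ with probability at least $c>0$ (Proposition~2.4
of \cite{BM10}). Iterate this estimate and use (T4). Except on an event of
probability at most $Cr^2e^{-c'\log^2r}$, the tree path from every $z\in Q^+$
reaches $U$ without leaving $z+[-r/4,r/4]^2$.

If $r_x=r$, some $z\in W_x$ lies outside $x+[-r/2,r/2]^2$. Its path meets
$x+B$ at a point outside $z+[-r/4,r/4]^2$. Off the exceptional event, that
point belongs to $U$. Thus $Y_Q$ is at most $|B|$ times the total length of
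the paths from the net. On the exceptional event use $Y_Q\le r^2$. By (T4),
$\|Y_Q\|_2\le r^{5/4+o(1)}$, and $5/4<2-2\alpha$.
\end{proof}

\subsection{Concentration}

\begin{lemma}\label{l:class}
Consider a family of good blocks of the same side whose squares $Q^+$ are
disjoint. For every $\lambda>0$,
$$
 \log\E_V\exp\Big(-\lambda\sum_Q(X_Q-\E_V\bar X_Q)\Big)
 \le\frac72\lambda^2\sum_Q\E_VY_Q^2 .
$$
\end{lemma}

\begin{proof}
Put $\hat X_Q=\min\{\bar X_Q,1/(2\lambda)\}$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{e:cs}
 \big(\E_Ve^{-\lambda\sum X_Q}\big)^2\le
 \E_Ve^{-2\lambda\sum\hat X_Q}\cdot\E_Ve^{2\lambda\sum(\hat X_Q-X_Q)}.
\end{equation}
Fact (T1) also holds for non-negative increasing functions \cite{FM92,LP16}.
So the first factor is at most $\prod_Q\E_Ve^{-2\lambda\hat X_Q}$. We have
$e^{-z}\le1-z+z^2/2$ for $z\ge0$, and
$\hat X_Q\ge\bar X_Q-\lambda\bar X_Q^2/2$. The first factor is therefore at
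most
\begin{equation}\label{e:first}
 \exp\sum_Q\big(-2\lambda\E_V\bar X_Q+3\lambda^2\E_VY_Q^2\big).
\end{equation}

For the second factor, use $e^z\le1+z+z^2$ for $z\le1$. It gives
$$
 e^{2\lambda(\hat X_Q-X_Q)}\le1+2\lambda(\bar X_Q-X_Q)+4\lambda^2Y_Q^2 .
$$
In the expectation of the product of the right sides, the terms
$\bar X_Q-X_Q$ can be removed one block at a time. Indeed, such a term is a
sum of variables $1_{\{W_x=W\}}(\psi_x(W)-\phi_x)$ with $W\subset Q^+$.
Condition as in Lemma~\ref{l:past}(ii). This fixes the parents, depths, and
remainders in all the other enlarged blocks, and so it fixes all the other
factors. The variable in question has conditional mean zero.

Consequently, by (T1), the second factor in (\ref{e:cs}) is at most
$$
 \E_V\prod_Q(1+4\lambda^2Y_Q^2)\le\exp\Big(4\lambda^2\sum_Q\E_VY_Q^2\Big).
$$
Together with (\ref{e:first}), this proves the lemma.
\end{proof}

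\begin{proof}[Proof of Proposition~\ref{p:conc}]
Let $\sum'$ denote the sum over the good blocks of all sides $r\le R$. Each
cell has only one scale $r_x$, so $\Phi_V\ge\sum'X_Q$.

There are at most $N/r^2$ good blocks of side $r$. They split into $25$
families with disjoint squares $Q^+$. By Lemma~\ref{l:second}, the bound of
Lemma~\ref{l:class} for each family $i$ of side $r$ is at most
$\lambda^2\kappa_i^2$, where $\kappa_i=C\sqrt N\,r^{1-2\alpha}$. Summing over
all families and sides gives
$\kappa=\sum_i\kappa_i\le C\sqrt N\,R^{1-2\alpha}$. H\"older's inequality with
the exponents $\kappa/\kappa_i$ yields
\begin{equation}\label{e:fluct}
 \log\E_V\exp\Big(-\lambda{\sum}'(X_Q-\E_V\bar X_Q)\Big)
 \le\lambda^2\kappa^2\le C\lambda^2NR^{2-4\alpha}.
\end{equation}

It remains to compare the means. By (\ref{e:mean}), $\nu[\Phi]$ is the sum of
$\E_\infty\bar X_Q$ over all blocks, of all sides, that meet $\Lambda$. These
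blocks are of three kinds.
\begin{itemize}
\item For a good block, (T2) gives $\E_V\bar X_Q\ge\E_\infty\bar X_Q$.
\item At most $C(|S|+L/r)$ blocks of side $r\le R$ meet $\Lambda$ and are not
good. By Lemma~\ref{l:second}, each contributes at most $Cr^{2-2\alpha}$.
\item By translation invariance,
$\Prob_\infty(r_x=r)=r^{-2}\E_\infty Y_Q\le Cr^{-2\alpha}$. So all the sides
$r>R$ together contribute at most $CNR^{-2\alpha}$.
\end{itemize}
Sum over the dyadic sides, using $\alpha<1/2$ and $L/R\le N/R^2$. We obtain
\begin{equation}\label{e:bias}
 \nu[\Phi]-{\sum}'\E_V\bar X_Q\le CR^{2-2\alpha}\big(N/R^2+|S|\big).
\end{equation}
For $\lambda=R^{2\alpha-2}$, the bounds (\ref{e:fluct}) and (\ref{e:bias})
give the proposition.
\end{proof}

\subsection{Higher dimensions}
On a cube of $\Z^d$, define the model with $2d$ in place of $4$, including
the norm in the definition of $\varepsilon$, and put $N=L^d$. The limiting
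density then has $2d$ steps.

\begin{theorem}
For every $d\ge3$ and every $B$, the distance $d_B(\mu,\nu_\Lambda)$ tends to
zero as $\varepsilon\to0$, uniformly in $L$ and in the rule.
\end{theorem}

\begin{proof}
Constants now depend on $d$ as well. Facts (T1)--(T3) hold in every dimension
\cite{BLPS01}. So do Lemmas~\ref{l:weight}, \ref{l:holes}, \ref{l:past}, and
\ref{l:class}, with the same proofs and $a=C\varepsilon$. The Green function
is bounded, so $\log Z(b)\le CNb$.

Replace Lemma~\ref{l:second} by the trivial bound $Y_Q\le r^d$. The right side
of (\ref{e:fluct}) becomes $C\lambda^2NR^d$. Put $q(R)=\Prob_\infty(r_0>R)$,
which tends to zero by (T3). The blocks of side at most $R$ that are not good
lie within distance $CR$ of the complement of $V$. The right side of
(\ref{e:bias}) thus becomes $Nq(R)+CNR/L+CR^d|S|$.

If $\varepsilon R^d\le1$, take $\lambda=(\varepsilon/R^d)^{1/2}\le R^{-d}$.
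Lemma~\ref{l:holes} and Jensen's inequality give, as before,
$$
 d_B(\mu,\nu)+d_B(\nu_\Lambda,\nu)\le
 C\big(q(R)+R/L+(\varepsilon R^d)^{1/2}\big).
$$
Fix a large $R$ and use this bound for $L\ge R^2$. For $L<R^2$ use
$\|\mu-\nu_\Lambda\|_{\rm TV}\le CN\varepsilon$. Let $\varepsilon\to0$ and
then $R\to\infty$.
\end{proof}

\section{Spectral approach}
We return to the plane and consider the mean height $\bar h(t)$ of the
stationary pile after $t$ steps. Write $\Delta=\Delta_\Lambda$, and let $\one$
be the vector of ones. The recurrent configurations represent each class of
$\Z^\Lambda/\Delta\Z^\Lambda$ exactly once \cite{D90}. Hence the union
$\mathcal D$ of the cubes $\eta+[0,1)^\Lambda$ over recurrent $\eta$ is a
fundamental domain of the torus $\mathbb R^\Lambda/\Delta\Z^\Lambda$, as in
\cite{G93}. For a point $\xi$ of the torus, let $m(\xi)$ be the mean
coordinate of its representative in $\mathcal D$. Let $\hat m(z)$,
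$z\in\Z^\Lambda$, be the Fourier coefficients of $m$ for the characters
$\exp(2\pi i\langle z,\Delta^{-1}\xi\rangle)$.

\begin{proposition}
Fix $L$ and $\tau\ge0$. Along any sequence of rules with $\varepsilon\to0$,
$$
 k^{-2}\,{\rm Cov}\big(\bar h(0),\bar h(\lfloor kN\tau\rfloor)\big)
 \longrightarrow
 \sum_{z\ne0}|\hat m(z)|^2
 \cos\big(2\pi\tau\langle z,\Delta^{-1}\one\rangle\big).
$$
\end{proposition}

\begin{proof}
Put $t=\lfloor kN\tau\rfloor$, and let $w$ be the load added during $t$ steps.
Fix an integer $K$ exceeding every coordinate of $(\tau+5)\Delta^{-1}\one$. In
probability, $w/k\to\tau\one$, and the function (\ref{e:F}) satisfies
$F(v)/k\to\Delta v$ for all $0\le v\le K\one$.

Heights are never negative. Hence, with probability tending to one, the
vector $v$ of toppling counts obeys $\Delta v\le(\tau+5)\one$ for as long as
$v\le K\one$. Since $\Delta^{-1}$ has non-negative entries, no count reaches
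$K$ by time $t$. Therefore $h(t)/k-h(0)/k\to\tau\one$ on the torus.

By (\ref{e:tv}), both $h(0)/k$ and $h(t)/k$ lie in $\mathcal D$ with
probability tending to one, and $h(0)/k$ converges in law to a uniform point
$\xi$. The function $m$ is bounded and almost everywhere continuous. So the
covariance tends to that of $m(\xi)$ and $m(\xi+\tau\one)$, and Parseval's
identity gives the formula.
\end{proof}

The limit has a line spectrum and does not depend on the rule. Thus, on a
fixed lattice and at bounded rescaled time lags, the difference between
$n=4k$ and $n\ne4k$ disappears as $n$ grows. This does not contradict the
spectra of \cite{SS07}, which were measured for $n$ much smaller than $L^2$.

\section{Conclusion}
The four steps are a property of every unbiased rule with weak noise, on a
lattice of any size. Their levels are the BTW probabilities, and the same
limit governs all local patterns of heights. Noise that stays comparable with
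$n$ destroys this local limit. For both the Shapoval--Shnirman and the Manna
rule, the stationary mean height in the thermodynamic limit is asymptotic to
$21n/32$.

Some questions remain open. Our bounds are averaged over the position of the
window, so they control most cells but not a prescribed one. We do not claim
that the exponent $3/8$ is optimal. It cannot be raised above $1$: for
$n\ne4k$, monotonicity gives the height $n-1$ probability at least $1/n$ under
$\mu$, while $\nu$ gives it none. Finally, the avalanche exponents and the
spectrum for fixed $n$ and $L\to\infty$ are not addressed here.

\begin{thebibliography}{99}
\bibitem{BTW87} P.~Bak, C.~Tang, and K.~Wiesenfeld, Phys. Rev. Lett.
\textbf{59}, 381 (1987).
\bibitem{D90} D.~Dhar, Phys. Rev. Lett. \textbf{64}, 1613 (1990).
\bibitem{MD92} S.~N.~Majumdar and D.~Dhar, Physica A \textbf{185}, 129 (1992).
\bibitem{AJ04} S.~R.~Athreya and A.~A.~J\'arai, Commun. Math. Phys.
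\textbf{249}, 197 (2004).
\bibitem{JW14} A.~A.~J\'arai and N.~Werning, J. Theor. Probab. \textbf{27},
153 (2014); arXiv:1110.4523.
\bibitem{MD91} S.~N.~Majumdar and D.~Dhar, J. Phys. A \textbf{24}, L357 (1991).
\bibitem{P94} V.~B.~Priezzhev, J. Stat. Phys. \textbf{74}, 955 (1994).
\bibitem{JPR06} M.~Jeng, G.~Piroux, and P.~Ruelle, J. Stat. Mech. P10015
(2006).
\bibitem{PPR11} V.~S.~Poghosyan, V.~B.~Priezzhev, and P.~Ruelle, J. Stat.
Mech. P10004 (2011).
\bibitem{KW15} R.~W.~Kenyon and D.~B.~Wilson, J. Amer. Math. Soc. \textbf{28},
985 (2015).
\bibitem{M91} S.~S.~Manna, J. Phys. A \textbf{24}, L363 (1991).
\bibitem{D99} D.~Dhar, Physica A \textbf{270}, 69 (1999);
arXiv:cond-mat/9902137.
\bibitem{BB96} A.~Ben-Hur and O.~Biham, Phys. Rev. E \textbf{53}, R1317 (1996).
\bibitem{SD09} T.~Sadhu and D.~Dhar, J. Stat. Phys. \textbf{134}, 427 (2009);
arXiv:0809.2615.
\bibitem{BK26} D.~Beck-Tiefenbach and R.~Kaiser, arXiv:2603.16304.
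\bibitem{CF26} C.~Campailla and N.~Forien, Electron. J. Probab. \textbf{31}
(2026); arXiv:2507.01572.
\bibitem{Lu00} S.~L\"ubeck, Phys. Rev. E \textbf{62}, 6149 (2000).
\bibitem{SS07} A.~B.~Shapoval and M.~G.~Shnirman, Eur. Phys. J. B \textbf{59},
399 (2007); arXiv:cond-mat/0605705.
\bibitem{G93} A.~Gabrielov, Physica A \textbf{195}, 253 (1993).
\bibitem{JRS15} A.~A.~J\'arai, F.~Redig, and E.~Saada, J. Stat. Phys.
\textbf{159}, 1369 (2015); arXiv:0906.3128.
\bibitem{J11} A.~A.~J\'arai, arXiv:1101.1437.
\bibitem{CMS13} Y.-B.~Chan, J.-F.~Marckert, and T.~Selig, J. Combin. Theory A
\textbf{120}, 1913 (2013).
\bibitem{F92} H.~Finner, Ann. Probab. \textbf{20}, 1893 (1992).
\bibitem{FM92} T.~Feder and M.~Mihail, in \textit{Proc. 24th ACM Symposium on
Theory of Computing} (1992), p.~26.
\bibitem{LP16} R.~Lyons and Y.~Peres, \textit{Probability on Trees and
Networks} (Cambridge University Press, 2016), Chaps.~4 and~10.
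\bibitem{BLPS01} I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm, Ann.
Probab. \textbf{29}, 1 (2001).
\bibitem{Pe91} R.~Pemantle, Ann. Probab. \textbf{19}, 1559 (1991).
\bibitem{W96} D.~B.~Wilson, in \textit{Proc. 28th ACM Symposium on Theory of
Computing} (1996), p.~296.
\bibitem{K00} R.~Kenyon, Acta Math. \textbf{185}, 239 (2000).
\bibitem{BM10} M.~T.~Barlow and R.~Masson, Ann. Probab. \textbf{38}, 2379
(2010); arXiv:0910.5015.
\bibitem{S00} O.~Schramm, Israel J. Math. \textbf{118}, 221 (2000).
\end{thebibliography}
\end{document}
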